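\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}

\title{Minimum total distance of graphs of given radius and arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2013, Chen, Wu and An conjectured which graphs of order $n$ and radius $r\ge 3$ have the smallest total distance. Cambie confirmed this for $n$ large in terms of $r$.
We settle the problem for all $n$ and $r\ge 3$.
The minimum is $\binom n2+(r-1)^2(n-r)$, as predicted, and the cube $Q_3$ is the only extremal graph outside the conjectured family.
\end{abstract}

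\section{Introduction}

Adding up the distances $d(x,y)$ over all unordered pairs of vertices of a connected graph $G$ gives its total distance, or Wiener index, $W(G)$.
Its minimum for given order and diameter has been known since the work of Plesn\'{\i}k~\cite{P84}.
You and Liu~\cite{YL} asked for the minimum when the order $n$ and the radius $r$ are given; see also the survey~\cite{KST}.
This paper gives the complete answer.

For $r\le 2$ the problem is easy, since one only has to delete from $K_n$ a smallest set of edges that produces the required radius.
For $r\ge3$ the candidates are the graphs $G_{n,r,s}$, which arise from $C_{2r}$ by expanding two adjacent vertices into cliques of orders $s$ and $n-2r+2-s$.
By a theorem of Vizing~\cite{V67}, no graph of the same order and radius has more edges.
Chen, Wu and An proposed the following.

\begin{conj}[\cite{CWA}]\label{conj}
For $r\ge3$ and $n\ge 2r$, the graphs of minimum total distance among those of order $n$ and radius $r$ are precisely the graphs $G_{n,r,s}$ with $1\le s\le \frac{n-2r+2}2$.
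\end{conj}

The strongest earlier result we know of is due to Cambie~\cite[Theorem~1.2]{C21}, who proved Conjecture~\ref{conj} for $n\ge n_1(r)$.
His proof takes $n_1(r)=192(r-1)^6\left((r-1)^2+1\right)$, which is $61440$ for $r=3$.
He also observed that the cube $Q_3$ ties with $G_{8,3,1}$, so that the conjectured list is incomplete, and he reported a computer search which found no other exception with $n<10$.
He left open whether there are more exceptions below $n_1(r)$.
We show that there are none.

\begin{thr}\label{main}
Let $G$ be a connected graph of order $n$ and radius $r\ge3$. Then
\[
W(G)\ \ge\ \binom n2+(r-1)^2(n-r).
\]
The graphs attaining this bound are exactly the graphs $G_{n,r,s}$ with $1\le s\le\frac{n-2r+2}2$ and, when $(n,r)=(8,3)$, the cube $Q_3$.
\end{thr}

The argument in~\cite{C21} repeatedly deletes a vertex of a large clique, and such a clique is only guaranteed when $n$ is large.
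Our proof deletes nothing and uses no computer search. It has two main ideas.
First, we assign to each vertex a nonnegative \emph{excess}, which records how much smaller the balls around it are than the radius would allow.
Two disjoint balls cannot both be very large, and this forces two vertices at distance $d\le r$ to have combined excess at least $(n-2r)(d-2)$.
The bound would follow if there were always $r$ disjoint pairs at distance at least $r$, but such pairs need not exist.
The second idea is that one can find $r$ pairs whose total shortfall is at most the smallest excess of a vertex.
The $n-2r$ unpaired vertices then make up for this shortfall.

The pairs are constructed in Section~\ref{sec:pairs}, and Theorem~\ref{main} is proved in Section~\ref{sec:main}.

\section{Notation and definitions}\label{sec:not}

Throughout, $G=(V,E)$ is a finite simple connected graph of order $n$ and radius $r\ge3$, and
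\[
m=n-2r .
\]
Distances in $G$ are denoted by $d$, and distances in a spanning tree $T$ by $d_T$.
We write $B(x,j)=\{y\in V: d(x,y)\le j\}$ for the ball of radius $j$ around $x$, and $c^+=\max\{c,0\}$ for a real number $c$.

Two vertices are \emph{far} from each other if their distance is at least $r$.
Since the radius is $r$, every vertex is far from some vertex.
A tree of diameter at most $2r-2$ has radius at most $r-1$. Hence every spanning tree of $G$ contains a path on $2r$ vertices, and in particular $m\ge0$.

\begin{defi}
For a vertex $x$ and an integer $j\ge0$, let
\[
\varepsilon_x(j)=m+2j+1-|B(x,j)|=|V\setminus B(x,j)|-(2r-1-2j).
\]
The \emph{excess} of $x$ is $X(x)=\sum_{j=1}^{r-2}\varepsilon_x(j)$.
The \emph{loss} of a pair $\{y,z\}$ with respect to a vertex $v$ is
\[
\lambda_v(y,z)=\bigl(r-\max\{d(y,z),\,d(v,y),\,d(v,z)\}\bigr)^+ .
\]
\end{defi}

To \emph{blow up} a vertex by $K_s$ is to replace it by $s$ pairwise adjacent vertices, each joined to all of its former neighbours.
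The graph $G_{n,r,s}$ is $C_{2r}$ with two adjacent vertices blown up by $K_s$ and $K_{m+2-s}$.
For $\alpha,\beta\ge0$ with $\alpha+\beta\le m$, the graph $H_{n,r,\alpha,\beta}$ is $C_{2r}$ with three consecutive vertices blown up by $K_{\alpha+1}$, $K_{m-\alpha-\beta+1}$ and $K_{\beta+1}$, in this order.
All these graphs have order $n$ and radius $r$. The graphs $H_{n,r,\alpha,\beta}$ with $\alpha\beta=0$ are exactly the graphs $G_{n,r,s}$.

\section{Disjoint pairs at large distance}\label{sec:pairs}

A graph of radius $r$ need not contain $r$ disjoint far pairs.
For an example, take three disjoint edges of $C_6$, add for each of them a new vertex adjacent to both its ends, and attach a leaf to each new vertex.
The result has radius $4$, and every far pair contains one of the three leaves.
The aim of this section is the following substitute.

\begin{prop}\label{prop:pairs}
For every vertex $v$ of $G$, there are $r$ disjoint pairs of vertices whose losses with respect to $v$ sum to at most $X(v)$.
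\end{prop}

We take the pairs along a longest path of a breadth-first search tree.
Lemma~\ref{lem:budget} shows that the branches hanging from this path contribute to $X(v)$.
Lemma~\ref{lem:loss} isolates the part of the loss that is caused by shortcuts between the two vertices of a pair.
Lemma~\ref{lem:charge} charges this part to the branches for all pairs but one, and Lemma~\ref{lem:swap} deals with the remaining pair by an exchange.
We repeatedly choose a vertex on a short path and look at a vertex far from it. This is a standard device, used for instance in~\cite{ESS} and~\cite[Lemma~3.4]{C21}.
The principle that shortcuts force additional vertices also underlies a theorem of Haviar, Hrn\v{c}iar and Monoszov\'a~\cite{HHM} on graphs of order at most $3r-2$.

Fix $v$ for the rest of this section, and let $T$ be a spanning tree with $d_T(v,w)=d(v,w)$ for all $w\in V$.
Let $P=x_0x_1\ldots x_N$ be a longest path of $T$, and write $N=2r-1+\eta$, so that $\eta\ge0$.
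Let $x_q$ be the vertex of $P$ closest to $v$. Then
\begin{equation}\label{eq:level}
d(v,x_i)=d(v,x_q)+|i-q|\qquad(0\le i\le N),
\end{equation}
so $x_0\ldots x_q$ and $x_q\ldots x_N$ are shortest paths of $G$.
We orient $P$ so that $2q\le N$. This gives
\begin{equation}\label{eq:q}
N-q\ge r\qquad\text{and}\qquad q-\eta\le r-1,
\end{equation}
where $q-\eta=r-1$ is only possible if $\eta\le1$.

We may also assume that
\begin{equation}\label{eq:eta0}
d(x_0,x_r)=r\qquad\text{if }\eta=0 .
\end{equation}
Indeed, let $\eta=0$ and let $w$ be far from $x_r$.
The tree $T$ has diameter $2r-1$ and central edge $x_{r-1}x_r$, so $w$ lies on the same side of this edge as $x_{r-1}$, and $d_T(w,x_r)=r$.
Replace $x_0\ldots x_{r-1}$ by the path in $T$ from $w$ to $x_{r-1}$.
As $v$ lies on the side of $x_{r-1}$ too, the new longest path still satisfies $2q\le N$.

For $0\le p\le N$, let $T_p$ be the component of $T-E(P)$ containing $x_p$.
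Let $L_p$ be a longest path of $T_p$ starting at $x_p$, and let $h_p$ be its length.
The maximality of $P$ gives $h_p\le\min\{p,N-p\}$. Hence every $w\in T_p$ satisfies
\begin{equation}\label{eq:tail}
d(x_i,w)\le i\quad\text{if }p\le i,\qquad\qquad d(x_i,w)\le N-i\quad\text{if }p\ge i .
\end{equation}
Put $S(h)=\sum_{i=1}^h\min\{i,r-2\}$, with $S(0)=S(-1)=0$, and
\[
S^*=S(h_q-1)+\sum_{p\ne q}S(h_p).
\]

\begin{lem}\label{lem:budget}
We have $X(v)\ge (r-2)\eta+\sum_{j=1}^{r-2}(j-q)^++S^*$.
\end{lem}

\begin{proof}
Let $K$ be the set of vertices on the paths $L_0,\ldots,L_N$; it contains $V(P)$. Write $\ell(w)=d_T(x_q,w)$.
Fix $1\le j\le r-2$. We claim that
\begin{equation}\label{eq:reroot}
|K\cap B(v,j)|\le|\{w\in K:\ell(w)\le j\}| .
\end{equation}
Since $v\in T_q$, every $w\in K$ outside $L_q$ has $\ell(w)\le d(v,w)$.
If $h_q<j$, then all vertices of $L_q$ have $\ell(w)\le j$, and~\eqref{eq:reroot} follows.
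If $h_q\ge j$, consider the path of $T$ formed by $L_q$ and $x_q\ldots x_N$.
Exactly $2j+1$ of its vertices have $\ell(w)\le j$.
At most $2j+1$ of its vertices lie in $B(v,j)$, because any two of those are within distance $2j$ in $T$.
So~\eqref{eq:reroot} holds in this case too.

Let $e_j$ be the number of vertices $w\in K\setminus V(P)$ with $\ell(w)>j$. By~\eqref{eq:reroot},
\[
|V\setminus B(v,j)|\ge (N-q-j)+(q-j)^++e_j=N-2j+(j-q)^++e_j,
\]
that is, $\varepsilon_v(j)\ge\eta+(j-q)^++e_j$.
Now sum over $1\le j\le r-2$.
For $p\ne q$, the $i$-th vertex of $L_p$ after $x_p$ has $\ell(w)\ge i+1$, so it is counted by at least $\min\{i,r-2\}$ of the $e_j$.
For $p=q$ it is counted by $\min\{i-1,r-2\}$ of them.
Thus $\sum_j e_j\ge S^*$.
\end{proof}

For $0\le k\le r-1$, define
\[
\bar k=r-1-k,\qquad y_k=x_k,\qquad z_k=x_{k+r+\eta}=x_{N-\bar k},\qquad d_k=d(y_k,z_k).
\]
The $r$ pairs $\{y_k,z_k\}$ are disjoint. By~\eqref{eq:q}, all $z_k$ lie on the shortest path $x_q\ldots x_N$. Let
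\[
\mu_k=\bigl(\min\{\,r-\eta-d_k,\ \ r-2,\ \ 2k+1,\ \ 2\bar k+1-\eta\,\}\bigr)^+ .
\]

\begin{lem}\label{lem:loss}
For every $k$, we have $\lambda_v(y_k,z_k)\le\mu_k+\eta+(r-2-k-q)^+$.
If $\eta\ge1$, then at least two of the pairs $\{y_k,z_k\}$ have loss $0$.
\end{lem}

\begin{proof}
By~\eqref{eq:level} and~\eqref{eq:q},
\[
d(v,y_k)\ge q-k\qquad\text{and}\qquad d(v,z_k)\ge k+r+\eta-q\ge k+1 .
\]
Let $\lambda=\lambda_v(y_k,z_k)$, which we may assume to be positive.
It suffices to show that $\lambda-\eta-(r-2-k-q)^+$ is at most each of the four terms in the definition of $\mu_k$.
\begin{itemize}
\item By definition, $\lambda\le r-d_k$.
\item Since $d(v,y_k)+d(v,z_k)\ge r\ge3$, one of these distances is at least $2$. So $\lambda\le r-2$.
\item If $\eta=0$, then~\eqref{eq:eta0} gives $r\le d_k+2k$, so $\lambda\le2k$. If $\eta\ge1$, then
$\lambda\le r-q+k\le(2k+1)+\eta+(r-2-k-q)$.
\item Finally, $\lambda\le r-d(v,z_k)\le\bar k\le(2\bar k+1-\eta)+\eta$.
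\end{itemize}

For the second statement, let $\eta\ge1$. We always have $d(v,z_{r-1})\ge r$.
In addition, $d(v,y_0)\ge r$ if $q\ge r$, and $d(v,z_{r-2})\ge r$ if $q\le r-1$.
\end{proof}

Let $k^*=\lfloor (q-\eta)/2\rfloor$. This number may be negative, in which case the condition $k\ne k^*$ below excludes nothing.

\begin{lem}\label{lem:charge}
We have $\sum_{k\ne k^*}\mu_k\le S^*$.
\end{lem}

\begin{proof}
Fix $k$ with $\mu_k\ge1$. There are $\mu_k$ ordered pairs $(i,j)$ of positive integers with $i+j=\mu_k+1$. We will assign each of them to an index $p$.
Given $(i,j)$, put
\[
a=\bar k+1-\eta-i\qquad\text{and}\qquad b=k+1-j .
\]
The definition of $\mu_k$ gives $|a|\le\bar k$, $|b|\le k$ and $a+b=r-\eta-\mu_k\ge d_k$.
In particular, $a$ and $b$ are not both negative. Choose a vertex $u$ as follows.
\begin{itemize}
\item If $a,b\ge0$, take $u$ on a shortest path from $y_k$ to $z_k$ with $d(u,y_k)\le a$ and $d(u,z_k)\le b$.
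\item If $a<0$, take $u=x_{k-a}$. Then $d(u,y_k)\le -a$ and $d(u,z_k)\le d_k-a\le b$.
\item If $b<0$, take $u=x_{k+r+\eta+b}$. Then $d(u,z_k)\le -b$ and $d(u,y_k)\le d_k-b\le a$.
\end{itemize}
In all cases $d(u,y_k)\le\bar k$ and $d(u,z_k)\le k$.
Let $w$ be far from $u$, and assign $(i,j)$ to the index $p$ with $w\in T_p$.
Since $k+\bar k=r-1$, applying~\eqref{eq:tail} to $y_k$ and $z_k$ shows that $k<p<k+r+\eta$.
We claim that
\begin{equation}\label{eq:twoways}
r\le a+(p-k)+h_p\qquad\text{and}\qquad r\le b+(k+r+\eta-p)+h_p .
\end{equation}
If $a\ge0$, the first inequality follows by walking from $u$ to $w$ through $y_k$ and $x_p$.
If $a<0$, then $u=x_{k-a}$ with $k-a\le r-1$. So~\eqref{eq:tail} forces $p>k-a$, and $r\le d_T(u,w)\le p-(k-a)+h_p$.
Likewise, if $b\ge0$, the second inequality follows by walking through $z_k$ and $x_p$.
If $b<0$, then $N-(k+r+\eta+b)=\bar k-b\le r-1$. So~\eqref{eq:tail} forces $p<k+r+\eta+b$, and we use $r\le d_T(u,w)$ again.

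With $s=2k+\eta-p$, the inequalities~\eqref{eq:twoways} read
\[
i\le h_p-s\qquad\text{and}\qquad j\le h_p+s+1 .
\]
Let $\sigma_p(k)=\max\{s,-s-1\}$.
As each of $i$ and $j$ determines the other, the number of pairs $(i,j)$ assigned to $p$ for this $k$ is at most $(h_p-\sigma_p(k))^+$. It is also at most $\mu_k\le r-2$. Hence, for every $k$,
\begin{equation}\label{eq:mu}
\mu_k\le\sum_{p=0}^N\min\bigl\{(h_p-\sigma_p(k))^+,\,r-2\bigr\}.
\end{equation}

Now fix $p$ and let $k$ vary. The values of $s$ are distinct and have the same parity, while the values of $-s-1$ have the other parity.
So the numbers $\sigma_p(k)$ are distinct nonnegative integers, and the terms of~\eqref{eq:mu} with this $p$ sum to at most $S(h_p)$.
Moreover, $\sigma_q(k)=0$ holds only for $k=k^*$. So the terms with $p=q$ and $k\ne k^*$ sum to at most $S(h_q-1)$.
\end{proof}

\begin{lem}\label{lem:swap}
Suppose that $k^*\ge0$ and $\mu_{k^*}\ge1$.
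Then there are an index $l$ with $\mu_l\ge\mu_{k^*}$ and a far pair which is disjoint from every $\{y_k,z_k\}$ with $k\ne l$.
\end{lem}

\begin{proof}
Write $k=k^*$. By~\eqref{eq:q} we have $2k\le q-\eta\le r-1$, so $k\le\bar k$.
Let $c=r-d_k$. Then $c\ge\eta+1$, because $\mu_k\ge1$.
On a shortest path from $y_k$ to $z_k$, let $u$ be the vertex at distance $\min\{\bar k,d_k\}$ from $y_k$.
Then $d(u,y_k)\le\bar k$ and $d(u,z_k)=(k+1-c)^+\le k$.

No vertex $x_i$ of $P$ is far from $u$.
For $i\le k$ and for $i\ge N-\bar k$ this follows from $k+\bar k=r-1$.
For the other $i$, the vertices $u$ and $x_i$ lie on a closed walk of length $r+\eta+d_k\le2r-1$.
So $u$ is far from some vertex $w$ outside $P$, and we take $\{u,w\}$ as the far pair.

If $u$ lies in no pair with index different from $k$, then $l=k$ works.
Otherwise $u\in\{y_l,z_l\}$ for some $l\ne k$, and we must show that $\mu_l\ge\mu_k$. Since $u\ne z_k$, we now have
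\[
d(u,y_k)=\bar k\qquad\text{and}\qquad d(u,z_k)=k+1-c .
\]

We first rule out $u=y_l$. In that case $|l-k|\ge\bar k\ge k$, which leaves two possibilities:
\begin{itemize}
\item[(i)] $l=r-1$;
\item[(ii)] $l=0$ and $k=\bar k$. Here $q-\eta=r-1$, and so $\eta\le1$.
\end{itemize}
Suppose that $q\le r-1$. In case (i), $u=x_{r-1}$ is far from $x_N$, as $x_q\ldots x_N$ is a shortest path.
In case (ii) we have $\eta=0$, and $u=x_0$ is far from $x_r$ by~\eqref{eq:eta0}.
Both contradict the fact that no vertex of $P$ is far from $u$.
Suppose next that $q\ge r$. Then $\eta\ge1$, so $d(u,z_k)\le k-1$. On the other hand,~\eqref{eq:level} gives
\[
d(v,z_k)-d(v,u)=k+l+r+\eta-2q .
\]
In case (i) this equals $k+N-2q\ge k$. In case (ii) we have $\eta=1$ and $q=r$, and it equals $-\bar k=-k$.
Either way $d(u,z_k)\ge k$, a contradiction.

Hence $u=z_l$. As $z_k$ and $z_l$ lie on the shortest path $x_q\ldots x_N$, we get $|l-k|=k+1-c$. It follows that
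\[
d_l\le d(y_l,y_k)+d(y_k,u)\le(k+1-c)+\bar k=r-c .
\]
It also follows that $c-1\le l\le2k+1-c\le r-c$, so both $l$ and $\bar l$ are at least $c-1$.
Therefore $\mu_l\ge\min\{c-\eta,r-2\}\ge\mu_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
If $k^*<0$ or $\mu_{k^*}=0$, keep all $r$ pairs $\{y_k,z_k\}$.
Otherwise, replace $\{y_l,z_l\}$ by the far pair of Lemma~\ref{lem:swap}, which has loss $0$.
In both cases the sum of $\mu_k$ over the pairs that are kept is at most $\sum_{k\ne k^*}\mu_k$, and this is at most $S^*$ by Lemma~\ref{lem:charge}.
By Lemma~\ref{lem:loss}, the total loss is then at most
\[
S^*+(r-2)\eta+\sum_{k=0}^{r-1}(r-2-k-q)^+=S^*+(r-2)\eta+\sum_{j=1}^{r-2}(j-q)^+ .
\]
Lemma~\ref{lem:budget} bounds this by $X(v)$.
\end{proof}

\section{Conjecture~\ref{conj} for every order}\label{sec:main}

We now prove Theorem~\ref{main}.
Lemma~\ref{lem:compute} gives the total distance of the candidate graphs.
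Lemma~\ref{lem:balls} bounds the combined excess of two vertices in terms of their distance.
Together with Proposition~\ref{prop:pairs}, this gives a sharp bound on the sum of all excesses in Lemma~\ref{lem:sum}.
Lemmas~\ref{lem:blowup} and~\ref{lem:cube} identify the graph in the two situations where equality can occur.

The first computation is a slight extension of~\cite[Lemma~3.1]{C21}.

\begin{lem}\label{lem:compute}
We have $W(H_{n,r,\alpha,\beta})=\binom n2+(r-1)^2(n-r)+\alpha\beta$.
\end{lem}

\begin{proof}
Keeping one vertex of each of the three cliques leaves an isometric copy of $C_{2r}$, whose pairs contribute $r^3$.
Each of the other $m$ vertices has distance sum $r^2+1$ to this cycle, and the pairs among these $m$ vertices contribute $\binom m2+\alpha\beta$.
Finally, $r^3+m(r^2+1)+\binom m2=\binom n2+(r-1)^2(n-r)$.
\end{proof}

The next lemma extends the classical bound $n-2r+2$ on the maximum degree, which is the statement $\varepsilon_x(1)\ge0$; degree bounds of this kind go back to Vizing~\cite{V67}.
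Summed over $1\le j\le r-1$, the first assertion also gives the estimate $\sum_{y\ne x}(d(x,y)-1)\ge(r-1)^2$ from the proof of~\cite[Lemma~3.4]{C21}.

\begin{lem}\label{lem:balls}
We have $\varepsilon_x(j)\ge0$ for every vertex $x$ and every $j\ge0$. For all vertices $x$ and $y$,
\[
X(x)+X(y)\ge m\bigl(\min\{d(x,y),r\}-2\bigr).
\]
\end{lem}

\begin{proof}
Consider one ball, or two disjoint balls.
In each of them take a breadth-first search tree rooted at its centre, and extend this forest to a spanning tree of $G$.
The spanning tree contains a path on $2r$ vertices.
This path meets the tree of a ball of radius $j$ in a subpath, hence in at most $2j+1$ vertices. Only $m$ vertices of $G$ lie outside the path.
For one ball we obtain $|B(x,j)|\le m+2j+1$, that is, $\varepsilon_x(j)\ge0$.
For disjoint balls $B(x,i)$ and $B(y,j)$ we obtain $|B(x,i)|+|B(y,j)|\le m+(2i+1)+(2j+1)$, that is,
\[
\varepsilon_x(i)+\varepsilon_y(j)\ge m .
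\]
Let $D=\min\{d(x,y),r\}$. If $D\le2$, the claim follows from $X\ge0$.
Otherwise, sum the last inequality over $1\le i\le D-2$ with $j=D-1-i$.
\end{proof}

\begin{lem}\label{lem:sum}
We have $\sum_{x\in V}X(x)\ge mr(r-2)$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:pairs} to a vertex $v$ of minimum excess, and let $\{y,z\}$ be one of the resulting pairs.
The sum $X(y)+X(z)$ is at least $X(v)+X(y)$ and at least $X(v)+X(z)$.
So Lemma~\ref{lem:balls}, applied to each two of the vertices $v,y,z$, gives
\[
X(y)+X(z)\ge m\bigl(r-2-\lambda_v(y,z)\bigr).
\]
Hence the $2r$ paired vertices have total excess at least $mr(r-2)-mX(v)$.
Each of the $m$ other vertices has excess at least $X(v)$.
\end{proof}

The case analysis in the following lemma is similar to the one that ends the proof of~\cite[Theorem~1.2]{C21}.

\begin{lem}\label{lem:blowup}
Suppose that $G$ has diameter $r$, and that some vertex $v$ with $X(v)=0$ is far from exactly one vertex.
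Then $G$ is a spanning subgraph of some $H_{n,r,\alpha,\beta}$.
\end{lem}

\begin{proof}
The assumptions and Lemma~\ref{lem:balls} give $|B(v,j)|=m+2j+1$ for $1\le j\le r-1$.
So there are exactly two vertices at each distance $2,\ldots,r-1$ from $v$, and exactly one at distance $r$.
Let $va_1\ldots a_r$ be a shortest path to the latter.
A vertex far from $a_1$ is different from $a_r$, so its distance to $v$ is $r-1$. Let $vb_1\ldots b_{r-1}$ be a shortest path to such a vertex.
Since $d(a_1,b_{r-1})=r$, the two paths share only $v$.
The set $U$ of the $m$ remaining vertices consists of neighbours of $v$.

If $a_{r-1}$ were the only neighbour of $a_r$, then a vertex far from $a_{r-1}$ would be at distance more than $r$ from $a_r$.
So $a_r$ is adjacent to $b_{r-1}$, and $C=va_1\ldots a_rb_{r-1}\ldots b_1v$ is a cycle of length $2r$.

A chord of $C$ must have the form $a_ib_j$ with $1\le i,j\le r-1$ and $|i-j|\le1$.
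From $r=d(a_1,b_{r-1})\le i+(r-1-j)$ we get $i=j+1$, so $j\le r-2$.
Then $b_j$ is within distance $j+1\le r-1$ of every vertex of $U$. It is also within distance $1+|r-2j-1|\le r-2$ of $a_{r-j}$, the vertex opposite to it on $C$.
So no vertex is far from $b_j$, which is impossible. Hence $C$ has no chords.

The neighbours on $C$ of a vertex $x\in U$ lie in $\{b_2,b_1,v,a_1,a_2\}$, and $x$ is within distance $2\le r-1$ of every vertex of $B(v,1)$.
Let $U_a$ and $U_b$ be the sets of vertices of $U$ adjacent to $a_2$ and to $b_2$, respectively.
If $x\in U_a$, then $d(x,b_2)\ge3$, as otherwise no vertex is far from $x$.
So $U_a$ and $U_b$ are disjoint, and there is no edge between $U_a$ and $U_b\cup\{b_1\}$.
If $x\in U_b$, then $d(x,a_r)\le r-1$, so $x$ is not adjacent to $a_1$, again because some vertex must be far from $x$.
Thus $G$ is a spanning subgraph of the blow-up of $C$ with cliques $U_a\cup\{a_1\}$, $(U\setminus(U_a\cup U_b))\cup\{v\}$ and $U_b\cup\{b_1\}$.
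\end{proof}

\begin{lem}\label{lem:cube}
Let $n=8$ and $r=3$. Suppose that every vertex $x$ is far from exactly one vertex $x'$, and that $X(x)+X(x')=2$ for all $x$. Then $G\cong Q_3$.
\end{lem}

\begin{proof}
Here $X(x)=5-|B(x,1)|$, so the disjoint balls $B(x,1)$ and $B(x',1)$ partition $V$.
Hence every vertex has exactly one neighbour in each of the three far pairs not containing it.
Fix $x$ and let $y_1,y_2,y_3$ be its neighbours. The neighbours of $x'$ are then $y_1',y_2',y_3'$.

Suppose that $y_1$ and $y_2$ are adjacent. Then neither is adjacent to $y_1'$ or $y_2'$.
Both are at distance $2$ from $x'$, so both are adjacent to $y_3'$.
Thus $B(y_1,1)=B(y_2,1)$, and $y_1'$ is far from both $y_1$ and $y_2$, a contradiction.
By symmetry no two of $y_1,y_2,y_3$ are adjacent, so $y_i$ is adjacent to $y_j'$ whenever $i\ne j$.
Therefore $G$ is $K_{4,4}$ minus a perfect matching, which is $Q_3$.
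\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The graphs $G_{n,r,s}$ attain the bound by Lemma~\ref{lem:compute}, and $W(Q_3)=48=\binom82+4\cdot5$.

Let $F$ be the graph on $V$ whose edges are the far pairs. Let $M$ be a maximum matching of $F$, and put $\nu=|M|$.
Since $F$ has no isolated vertices, it has at most $\nu$ components. Hence
\begin{equation}\label{eq:F}
|E(F)|\ge n-\nu .
\end{equation}
We have $2W(G)=\sum_{x\in V}\sum_{j\ge0}|V\setminus B(x,j)|$.
For a fixed $x$, the term $j=0$ equals $n-1$, the terms $1\le j\le r-2$ add up to $r(r-2)+X(x)$, and the term $j=r-1$ is the degree of $x$ in $F$.
Dropping the terms with $j\ge r$ and rearranging, we get
\begin{equation}\label{eq:W}
\Delta:=W(G)-\binom n2-(r-1)^2(n-r)\ \ge\ \frac12\Bigl(\sum_{x\in V}X(x)-mr(r-2)\Bigr)+|E(F)|-(n-r),
\end{equation}
with equality only if $G$ has diameter $r$.

First suppose that $\nu\le r$. Then Lemma~\ref{lem:sum} and~\eqref{eq:F} give $\Delta\ge r-\nu\ge0$.
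Assume that $\Delta=0$. Then $G$ has diameter $r$, and
\[
\nu=r,\qquad |E(F)|=n-r,\qquad \sum_{x\in V}X(x)=mr(r-2).
\]
So $F$ is a forest with exactly $r$ components. Each of them has matching number one, and is therefore a star.
If $m=0$, then every vertex has excess $0$ and has degree one in $F$.
If $m>0$, take a vertex $v$ not covered by $M$. It has degree one in $F$.
By Lemma~\ref{lem:balls}, the vertices covered by $M$ already have total excess at least $mr(r-2)$, so $X(v)=0$.
In both cases Lemma~\ref{lem:blowup} shows that $G$ is a spanning subgraph of some $H_{n,r,\alpha,\beta}$.
Deleting edges strictly increases the total distance, so Lemma~\ref{lem:compute} forces $G\cong H_{n,r,\alpha,\beta}$ and $\alpha\beta=0$.
Thus $G\cong G_{n,r,s}$ for some $s$, and by symmetry we may take $1\le s\le\frac{n-2r+2}2$.

Now suppose that $\nu>r$, so that $m\ge2(\nu-r)\ge2$.
Applying Lemma~\ref{lem:balls} to the edges of $M$ gives $\sum_{x}X(x)\ge m\nu(r-2)$. By~\eqref{eq:F} and~\eqref{eq:W},
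\[
\Delta\ge(\nu-r)\left(\frac{m(r-2)}2-1\right)\ge0 .
\]
If $\Delta=0$, then $r=3$ and $m=2$, so $n=8$ and $\nu=4$.
Equality in~\eqref{eq:F} gives $E(F)=M$, and equality in Lemma~\ref{lem:balls} gives $X(x)+X(x')=2$ for every edge $xx'$ of $M$.
By Lemma~\ref{lem:cube}, $G\cong Q_3$.
\end{proof}

\section{Conclusion}

Theorem~\ref{main} answers the question of You and Liu. The minimum predicted by Chen, Wu and An is correct for every order, and their list of extremal graphs lacks only $Q_3$.

The proof also gives a sharp bound for truncated distances. Lemma~\ref{lem:sum} is equivalent to
\[
\sum_{\{x,y\}\subset V}\min\{d(x,y),r-1\}\ \ge\ \binom n2+r(r-2)(n-r),
\]
and the graphs $G_{n,r,s}$ attain this value.
Vizing's theorem~\cite{V67} says that they also minimize the sum of the distances truncated at $2$.
It is natural to ask whether the same holds for every threshold between $2$ and $r-1$.

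We have not addressed Cambie's conjecture for digraphs of given outradius~\cite[Conjecture~1.3]{C21}, which he proved for large order.
Both Proposition~\ref{prop:pairs} and Lemma~\ref{lem:balls} rely on the symmetry of the distance, so the remaining orders of that conjecture seem to need a different argument.

\end{document}
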